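\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\kb{{\bar k}}
\def\lbt{{\tilde\Lambda}}
\def\fin{{\mathfrak{Fin}}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\bs{{\mathbf s}}
\def\bt{{\mathbf t}}
\def\bw{{\mathbf w}}
\def\bq{{\mathbf q}}
\def\id{{\rm id}}
\def\Hom{{\rm Hom}}
\def\Sym{{\rm Sym}}
\def\Spec{{\rm Spec}\,}
\def\Proj{{\rm Proj}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{The Epicyclic Sheaf of a Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative algebra $R$ defines a sheaf of vector spaces $R^\natural$ on the epicyclic topos, from which one reads its cyclic homology and the $\lambda$-operations. We show that this linear object is a complete invariant in projective geometry. Two homogeneous coordinate rings over a field have isomorphic sheaves if and only if they become isomorphic, as graded algebras, over the algebraic closure. The sheaf of an affine variety determines its isolated singularities and, for a smooth variety in characteristic zero, its de Rham homotopy type. By contrast, the restriction of the sheaf to the cyclic topos takes the same value on all plane cubics with transcendental Legendre parameter.
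\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cyclic theory replaces an algebra by an object of an abelian category, namely the diagram formed by its tensor powers \cite{C}. For a commutative algebra $R$ over a field $k$, this diagram extends from the cyclic category $\Lambda$ to Goodwillie's epicyclic category $\lbt$. In \cite{CC1}, Connes and Consani view the extension as a sheaf $R^\natural$ on the epicyclic topos, and they describe the points of this topos by projective geometry in characteristic one. The new morphisms of $\lbt$ produce the $\lambda$-operations \cite{L}, which enter the cyclic interpretation of Serre's archimedean factors \cite{CC3}. The same linearization is one of the guiding ideas of \cite{CC4}.

This article studies how much of $R$ survives in $R^\natural$. One might expect very little. The sheaf is only a diagram of vector spaces, and an isomorphism $R^\natural\simeq S^\natural$ consists of linear maps $R^{\otimes n}\to S^{\otimes n}$ which need not be the tensor powers of a single map. Moreover, in characteristic zero, the cyclic homology groups with their $\lambda$-operations amount to a list of dimensions, so they cannot detect continuous moduli.

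We call a graded algebra \emph{standard} if it is the quotient of a polynomial ring in finitely many variables of degree one by a proper homogeneous ideal. These are the homogeneous coordinate rings of projective schemes. We fix an algebraic closure $\kb$ of $k$ and write $R_\kb=R\otimes\kb$. We prove the following statement (cf.\ Theorems \ref{proj}, \ref{sing} and \ref{homotopy}).

\begin{theorem}
Let $R$ and $S$ be finitely generated commutative algebras over a field $k$.

$(i)$ Assume that $R$ and $S$ are both standard graded, or both finite dimensional. Then the sheaves $R^\natural$ and $S^\natural$ are isomorphic if and only if $R_\kb\simeq S_\kb$. In the graded case the isomorphism of sheaves is not assumed to respect the gradings, and the isomorphism of algebras can be chosen graded.

$(ii)$ Assume that $k=\kb$ and that $\Spec R$ and $\Spec S$ are equidimensional with isolated singularities. If $R^\natural\simeq S^\natural$, there is a bijection between their singular points under which the completed local rings are isomorphic.

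$(iii)$ Assume that $k$ has characteristic zero and that $R$ and $S$ are smooth. If $R^\natural\simeq S^\natural$, the de Rham complexes of $R_\kb$ and $S_\kb$ are quasi-isomorphic as commutative differential graded algebras.
\end{theorem}

Statement $(i)$ is a Torelli theorem, valid in every dimension and characteristic, with no smoothness assumption. It also identifies exactly what is lost, namely the choice of a Galois form. We do not obtain a classification of the sheaves of arbitrary affine varieties: statements $(ii)$ and $(iii)$ give necessary conditions only.

In Section \ref{sectmean} we interpret a morphism of sheaves as the sequence of moments of a distribution on the scheme of algebra homomorphisms. The key step is Proposition \ref{key}. By testing the distribution on products of determinants, one finds that if all the moments are surjective, then some homomorphism is surjective. In Section \ref{sectproj} we deduce that $R^\natural$ determines the finite dimensional quotients of $R_\kb$, which leads to $(i)$ and $(ii)$. In Section \ref{sectdr} we apply the same proposition to the bar construction of the de Rham complex and obtain $(iii)$. Section \ref{sectcyc} shows that $(i)$ fails for the cyclic topos, so that the moduli of a projective variety are carried by the passage from $\Lambda$ to $\lbt$. The Appendix contains two standard limit arguments.

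Several ingredients have antecedents. The diagram of tensor powers over finite sets is Loday's functor \cite{L}, whose homological invariants are studied by Pirashvili \cite{P}. Distributions on a scheme of homomorphisms go back to Sweedler's measurings \cite{Sw}. Corollary \ref{hom} is the analogue, for commutative algebras, of the description of representation varieties as tensor products of functors in \cite{KP,BRY}. Recovering a structure by counting its quotients is an idea of Lov\'asz \cite{Lo}. The closest rigidity statement known to us is the theorem of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, in which one forgets commutativity but keeps the associative product. We use it at the end of the proof of $(iii)$.

\section{Morphisms of epicyclic sheaves and mean morphisms}\label{sectmean}

Algebras are commutative and unital unless otherwise stated, and tensor products are taken over $k$.

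\subsection{The sheaf $R^\natural$}

We follow the conventions of \cite{CC1}. The category $\lbt$ has one object $\underline n$ for each $n\geq0$. A morphism $\underline n\to\underline m$ is represented by a non-decreasing map $f:\Z\to\Z$ such that
\[
f(x+n+1)=f(x)+a(m+1)\qquad\forall x\in\Z
\]
for some integer $a>0$. Two such maps are identified when they differ by a constant multiple of $m+1$. The morphisms with $a=1$ form the cyclic category $\Lambda$. A sheaf of vector spaces on the epicyclic topos is a covariant functor from $\lbt$ to vector spaces.

Let $\fin$ be the category of non-empty finite sets. Reduction gives a functor $U:\lbt\to\fin$ with $U(\underline n)=\Z/(n+1)\Z$. An algebra $R$ defines the functor $J\mapsto R^{\otimes J}$ on $\fin$, in which a map of sets acts by multiplying the factors in each fiber. The sheaf $R^\natural$ is the composite of these two functors. The next lemma is known (cf.\ \cite{CC2}).

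\begin{lem}\label{full}
The functor $U$ is full. Hence a morphism $\mu:R^\natural\to S^\natural$ is the same as a family of linear maps $\mu_J:R^{\otimes J}\to S^{\otimes J}$ which is natural for all maps of non-empty finite sets.
\end{lem}

\begin{proof}
Given $u:\Z/(n+1)\Z\to\Z/(m+1)\Z$, let $\tilde u:\Z\to\{0,\ldots,m\}$ be its lift. The map $f(x)=\tilde u(x)+(m+1)x$ is increasing and defines a morphism of $\lbt$ with $a=n+1$ and $U(f)=u$. The second statement follows since $U$ is also essentially surjective.
\end{proof}

\subsection{Generalities on mean morphisms}

In Section \ref{sectdr} we shall need structures more general than algebras. A \emph{type} consists of a finite set $\Sigma$ of sorts and a set of symbols $\tau:\bs\to\bt$, where $\bs$ and $\bt$ are words in $\Sigma$, possibly empty. Given vector spaces $(V_s)_{s\in\Sigma}$ and a word $\bw=s_1\cdots s_n$, we put $V_\bw=V_{s_1}\otimes\cdots\otimes V_{s_n}$, with $V_\emptyset=k$.

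A \emph{structure} $V$ is such a family together with a linear map $\tau_V:V_\bs\to V_\bt$ for each symbol. A \emph{morphism} $\phi:V\to W$ is a family of linear maps $\phi_s:V_s\to W_s$ whose tensor products $\phi_\bw$ satisfy $\phi_\bt\circ\tau_V=\tau_W\circ\phi_\bs$.

\begin{defn}
A \emph{mean morphism} $\nu:V\to W$ is a family of linear maps $\nu_\bw:V_\bw\to W_\bw$, indexed by the non-empty words, which commute with the permutations of the tensor factors and satisfy
\begin{equation}\label{mean}
\nu_{\bt\bw}\circ(\tau_V\otimes\id)=(\tau_W\otimes\id)\circ\nu_{\bs\bw}
\end{equation}
for every symbol $\tau:\bs\to\bt$ and every non-empty word $\bw$.
\end{defn}

Mean morphisms can be composed, and a morphism $\phi$ defines the mean morphism $(\phi_\bw)$. An algebra is a structure with one sort and two symbols, the product and the unit. By Lemma \ref{full}, a morphism of sheaves $R^\natural\to S^\natural$ is a mean morphism $R\to S$.

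Assume now that the spaces $W_s$ are finite dimensional. Let
\[
P=\Sym\Big(\bigoplus_{s\in\Sigma}V_s\otimes W_s^*\Big),
\]
and let $P_+\subset P$ be the ideal of polynomials without constant term. The tautological maps $\Phi_s:V_s\to W_s\otimes P$ give, by multiplication in $P$, maps $\Phi_\bw:V_\bw\to W_\bw\otimes P$. Let $I\subset P$ be the ideal generated by the coordinates of the vectors
\begin{equation}\label{gens}
\Phi_\bt(\tau_Vv)-\tau_W\Phi_\bs(v),\qquad \tau:\bs\to\bt,\quad v\in V_\bs.
\end{equation}
By construction, the points of $\Spec P/I$ over a field extension $K$ of $k$ are the morphisms of structures $V\otimes K\to W\otimes K$.

\begin{lem}\label{moments}
For each mean morphism $\nu:V\to W$ there is a unique linear form $E:P_+\to k$ such that $\nu_\bw=(\id\otimes E)\circ\Phi_\bw$ for all non-empty $\bw$. It vanishes on $IP_+$.
\end{lem}

\begin{proof}
For $v_j\in V_{s_j}$ and $\xi_j\in W_{s_j}^*$ we are forced to put
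\[
E\big((v_1\otimes\xi_1)\cdots(v_n\otimes\xi_n)\big)
=\big\langle\xi_1\otimes\cdots\otimes\xi_n,\ \nu_{s_1\cdots s_n}(v_1\otimes\cdots\otimes v_n)\big\rangle.
\]
The right hand side is multilinear. It does not depend on the order of the pairs $(v_j,\xi_j)$, because $\nu$ commutes with permutations. Thus it defines a linear form on $\Sym^n$, in any characteristic. The space $IP_+$ is spanned by the products of a coordinate of \eqref{gens} with a coordinate of some $\Phi_\bw(v')$, $\bw\neq\emptyset$. Equation \eqref{mean}, evaluated on $v\otimes v'$, states that $E$ vanishes on these products.
\end{proof}

\begin{cor}\label{hom}
Let $A\neq0$ be a finite dimensional algebra. Then $\Hom(R^\natural,A^\natural)$ is the linear dual of the coordinate ring $P/I$ of the scheme of algebra homomorphisms $R\to A$.
\end{cor}

\begin{proof}
The relation $\Phi(1)=1$ gives $I+P_+=P$. Hence $IP_+=I\cap P_+$ and $P_+/IP_+\simeq P/I$. Lemma \ref{moments} thus associates to a morphism of sheaves a linear form on $P/I$ which determines it. Conversely, $\Phi$ induces a homomorphism $R\to A\otimes P/I$, and applying any linear form on $P/I$ to its tensor powers gives a morphism of sheaves.
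\end{proof}

\subsection{From mean morphisms to morphisms}

\begin{prop}\label{key}
Assume that the $W_s$ are finite dimensional and that the algebra $P/I$ is finitely generated. Let $\Sigma_0$ be a non-empty set of sorts $s$ with $W_s\neq0$. Let $\nu:V\to W$ be a mean morphism such that $\nu_\bw$ is surjective for every non-empty word $\bw$ in $\Sigma_0$. Then there exists a morphism $\phi:V_\kb\to W_\kb$ such that $\phi_s$ is surjective for all $s\in\Sigma_0$.
\end{prop}

\begin{proof}
Let $d_s=\dim W_s$ and let $\bw$ be a word in $\Sigma_0$ which contains each $s$ exactly $d_s$ times. Choose bases of the $W_s$ and let
\[
\epsilon:W_\bw\simeq\bigotimes_{s\in\Sigma_0}W_s^{\otimes d_s}\longrightarrow k
\]
be the tensor product of the determinant forms. For $v\in V_\bw$ put
\[
\delta(v)=(\epsilon\otimes\id)\Phi_\bw(v)\in P_+.
\]
If some $\phi_s$, $s\in\Sigma_0$, is not surjective, then $\epsilon\circ\phi_\bw=0$. It is therefore enough to find a $\kb$-point of $\Spec P/I$ at which some $\delta(v)$ does not vanish.

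Suppose that there is none. By the Nullstellensatz, the ideal $\mathfrak d\subset P_+$ generated by the $\delta(v)$ maps into the nilradical of $P/I$. This ring is noetherian, so $\mathfrak d^m\subset I$ for some $m$, and hence $\mathfrak d^{m+1}\subset IP_+$. Lemma \ref{moments} then gives, for all $v_0,\ldots,v_m\in V_\bw$,
\[
\epsilon^{\otimes(m+1)}\big(\nu_{\bw^{m+1}}(v_0\otimes\cdots\otimes v_m)\big)
=E\big(\delta(v_0)\cdots\delta(v_m)\big)=0.
\]
Thus the non-zero linear form $\epsilon^{\otimes(m+1)}$ vanishes on the image of $\nu_{\bw^{m+1}}$. This contradicts the surjectivity of that map.
\end{proof}

\section{Epicyclic sheaves and projective geometry}\label{sectproj}

The main result of this section is the following.

\begin{thm}\label{proj}
Let $R$ and $S$ be standard graded $k$-algebras. The following conditions are equivalent.

$(i)$ The sheaves of $k$-vector spaces $R^\natural$ and $S^\natural$ are isomorphic.

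$(ii)$ $R_\kb$ and $S_\kb$ are isomorphic as graded algebras.

$(iii)$ $R_\kb$ and $S_\kb$ are isomorphic as algebras.

\noindent Conditions $(i)$ and $(iii)$ are also equivalent for arbitrary finite dimensional algebras.
\end{thm}

We first show in \S\ref{sectquot} that the sheaf detects finite dimensional quotients. This places every infinitesimal neighborhood of the vertex of $\Spec R$ somewhere in $\Spec S$. In \S\ref{sectvertex} we use the dilations of the cone to move it to the vertex.

\subsection{Finite dimensional quotients}\label{sectquot}

\begin{prop}\label{quot}
Let $k$ be algebraically closed, $R$ a finitely generated algebra and $A$ a finite dimensional algebra. Then $A$ is a quotient of the algebra $R$ if and only if $A^\natural$ is a quotient of the sheaf $R^\natural$. In particular, finitely generated algebras with isomorphic sheaves have the same finite dimensional quotients.
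\end{prop}

\begin{proof}
The tensor powers of a surjection are surjective, which gives one implication. For the converse we may assume $A\neq0$. The coordinate ring $P/I$ of the scheme of homomorphisms $R\to A$ is generated by the coordinates of $\Phi(r)$, where $r$ runs through a finite set of generators of $R$. An epimorphism $R^\natural\to A^\natural$ is a mean morphism all of whose components are surjective, so Proposition \ref{key} applies.
\end{proof}

\subsection{Degeneration to the vertex}\label{sectvertex}

In this subsection $k$ is algebraically closed. The multiplication tables of a $d$-dimensional algebra $A$, in all possible bases, form a ${\rm GL}_d$-orbit in $k^{d^3}$. We say that $A'$ is a \emph{degeneration} of $A$ if its orbit lies in the Zariski closure of the orbit of $A$. An orbit is open and dense in its closure. Hence two algebras which are degenerations of each other are isomorphic.

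\begin{lem}\label{degen}
Let $S$ be standard graded, with irrelevant ideal $\fn$. Let $y$ be a closed point of $\Spec S$, with maximal ideal $\fn_y$. Then for every $N\geq1$
\[
\dim S/\fn_y^N\leq\dim S/\fn^N.
\]
If equality holds, $S/\fn^N$ is a degeneration of $S/\fn_y^N$.
\end{lem}

\begin{proof}
Let $(x_j)$ be a basis of $S_1$ and let $y_j=x_j(y)$. Let $\mathfrak a\subset S[t]$ be the ideal generated by the $x_j-ty_j$, and put $Q=S[t]/\mathfrak a^N$. The $k[t]$-module $Q$ is generated by the monomials of degree $<N$ in the $x_j-ty_j$, so it is of finite type. Its fiber at $t=c$ is $S/\fn_{cy}^N$. For $c\neq0$ a dilation identifies this fiber with $S/\fn_y^N$, while for $c=0$ it is $S/\fn^N$. The inequality follows from the semicontinuity of the dimension of the fibers.

If equality holds, all the fibers have the same dimension and $Q$ is free over $k[t]$. Its multiplication table is then a polynomial function of $t$. It lies in the orbit of $S/\fn_y^N$ for $t\neq0$, and in the orbit of $S/\fn^N$ for $t=0$.
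\end{proof}

\subsection{Proof of Theorem \ref{proj}}

$(i)\Rightarrow(ii)$. One has $(R_\kb)^\natural=R^\natural\otimes\kb$, so we may assume $k=\kb$. Let $\fm\subset R$ and $\fn\subset S$ be the irrelevant ideals, and fix $N\geq2$. By Proposition \ref{quot} there is a surjection $S\to R/\fm^N$. It factors through $S/\fn_y^N$ for some closed point $y$, and Lemma \ref{degen} gives
\begin{equation}\label{ineq}
\dim R/\fm^N\leq\dim S/\fn_y^N\leq\dim S/\fn^N.
\end{equation}
Exchanging $R$ and $S$, we see that both inequalities in \eqref{ineq} are equalities. Thus $R/\fm^N\simeq S/\fn_y^N$, and $S/\fn^N$ is a degeneration of $R/\fm^N$. By symmetry $R/\fm^N$ is a degeneration of $S/\fn^N$. Hence these two local algebras are isomorphic.

Passing to the associated graded algebras, we obtain a graded isomorphism $R/R_{\geq N}\simeq S/S_{\geq N}$. Its component of degree one extends to an isomorphism $\Sym(R_1)\simeq\Sym(S_1)$, which identifies the ideals of relations of $R$ and $S$ in degrees $<N$. For $N$ large both ideals are generated in these degrees. We conclude that $R\simeq S$ as graded algebras.

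$(ii)\Rightarrow(i)$. The functor $J\mapsto R^{\otimes J}$ is the direct sum of its homogeneous components for the total degree, and each component takes finite dimensional values. By $(ii)$, each component becomes isomorphic over $\kb$ to the corresponding component for $S$. By Lemma \ref{ND} they are already isomorphic over $k$.

$(ii)\Leftrightarrow(iii)$. One implication is clear. The other follows by applying $(i)\Rightarrow(ii)$ over $\kb$.

Finally, let $R$ and $S$ be finite dimensional. If $R^\natural\simeq S^\natural$, then $\dim R=\dim S$, as one sees at the object $\underline0$. Proposition \ref{quot} gives a surjection $R_\kb\to S_\kb$, which is therefore an isomorphism. The converse is Lemma \ref{ND}.\qed

\subsection{Isolated singularities}

\begin{thm}\label{sing}
Let $k$ be algebraically closed. Let $X=\Spec R$ and $Y=\Spec S$ be equidimensional schemes of finite type over $k$, each with finitely many singular points. If $R^\natural\simeq S^\natural$, then $\dim X=\dim Y$, and there is a bijection $\beta:{\rm Sing}(X)\to{\rm Sing}(Y)$ such that $\widehat{\mathcal O}_{X,x}\simeq\widehat{\mathcal O}_{Y,\beta(x)}$ for every singular point $x$.
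\end{thm}

\begin{proof}
If one of the two algebras is finite dimensional, so is the other, and Theorem \ref{proj} applies. We assume that both schemes have positive dimension.

For a finite dimensional local algebra $A$, let $c_X(A)\in\{0,1,\ldots,\infty\}$ be the number of closed points $x$ such that $A$ is a quotient of $\mathcal O_{X,x}$. By the Chinese remainder theorem, $c_X(A)\geq r$ if and only if the product $A^r$ is a quotient of $R$. Proposition \ref{quot} thus gives $c_X=c_Y$. For $A=k[t_1,\ldots,t_e]/(t_1,\ldots,t_e)^2$, the number $c_X(A)$ is infinite exactly when $e\leq\dim X$. Hence $X$ and $Y$ have the same dimension $d$.

The singular points are the points of embedding dimension $>d$. Fix $N\geq2$, and let $n_X(A)$ be the number of singular points $x$ with $\mathcal O_{X,x}/\fm_x^N\simeq A$. If $A$ has embedding dimension $>d$ and $\fm_A^N=0$, then
\[
c_X(A)=\sum_{A'}n_X(A'),
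\]
where $A'$ runs through the isomorphism classes of local algebras which admit $A$ as a quotient. The same formula holds for $Y$. Every $A'$ in the sum, other than $A$ itself, has larger dimension than $A$. The functions $n_X$ and $n_Y$ have finite support. If they were different, an algebra $A$ of maximal dimension with $n_X(A)\neq n_Y(A)$ would satisfy $c_X(A)\neq c_Y(A)$. Thus $n_X=n_Y$.

We obtain, for each $N$, a bijection between the singular points which preserves the local rings modulo the $N$-th powers of their maximal ideals. One bijection $\beta$ works for infinitely many $N$, and hence for all $N$. For fixed $x$, the isomorphisms $\mathcal O_{X,x}/\fm_x^N\to\mathcal O_{Y,\beta(x)}/\fm_{\beta(x)}^N$ form an inverse system of non-empty torsors under affine algebraic groups. Lemma \ref{ML} provides a compatible sequence of them.
\end{proof}

\subsection{Projective schemes over $\Z$}

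In \cite{CC1} the tensor products are taken over $\Z$ and $R^\natural$ is a sheaf of abelian groups. For every field $k$ one has $R^\natural\otimes_\Z k=(R\otimes_\Z k)^\natural$, so Theorem \ref{proj} applies to each fiber.

\begin{cor}
Let $R$ and $S$ be standard graded $\Z$-algebras whose sheaves of abelian groups are isomorphic. Then $\Proj R$ and $\Proj S$ have isomorphic geometric fibers over every point of $\Spec\Z$. In particular their complex fibers have the same Hodge structures, and at every prime the eigenvalues of Frobenius on the $\ell$-adic cohomology of the two fibers agree up to roots of unity.
\end{cor}

The last assertion holds because an isomorphism over $\bar{\mathbb F}_p$ is defined over a finite field.

\begin{rem}
Over a field the ambiguity due to Galois forms is real. By Theorem \ref{proj}, the $\Q$-algebras $\Q[x,y]/(x^2+y^2)$ and $\Q[x,y]/(x^2-y^2)$ have isomorphic sheaves. The zeta functions of the corresponding projective schemes are $\zeta_{\Q(i)}(s)$ and $\zeta(s)^2$. They differ at the real place and at all primes $p\equiv3\pmod4$.
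\end{rem}

\section{The homotopy type of a smooth affine variety}\label{sectdr}

In this section $k$ has characteristic zero, and $R$ and $S$ are non-zero smooth algebras of finite type. We denote by $\Omega_R$ the algebraic de Rham complex. Its cohomology $H_R$ is finite dimensional.

\begin{thm}\label{homotopy}
If $R^\natural\simeq S^\natural$, then $\Omega_R\otimes\kb$ and $\Omega_S\otimes\kb$ are quasi-isomorphic as commutative differential graded algebras.
\end{thm}

For $k=\C$, Grothendieck's comparison theorem \cite{G} shows that the manifolds of complex points then have the same homotopy type over $\C$. In particular they have isomorphic complex cohomology rings and Massey products. When they are connected, the complex Malcev Lie algebras of their fundamental groups are isomorphic.

Proposition \ref{key} does not apply directly to $\Omega_S$, which is in general infinite dimensional. We first transport the given isomorphism to the de Rham complexes, and then compress it to cohomology through the bar construction.

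\subsection{The mean morphism on differential forms}

We view $\Omega_R$ and $\Omega_S$ as structures whose sorts are the degrees $q$ of the forms and whose symbols are the differential and the exterior product.

\begin{lem}\label{forms}
An isomorphism $\mu:R^\natural\to S^\natural$ induces bijections
\[
\mu_\bq:\Omega_R^{q_1}\otimes\cdots\otimes\Omega_R^{q_n}\longrightarrow\Omega_S^{q_1}\otimes\cdots\otimes\Omega_S^{q_n},\qquad\bq=q_1\cdots q_n,\quad n\geq1.
\]
They commute with the permutations of the factors, with the differential applied to any one factor, and with the product of any two factors. In particular they form a mean morphism $\Omega_R\to\Omega_S$.
\end{lem}

\begin{proof}
Let $[q]=\{0,\ldots,q\}$ and consider the surjection
\[
\pi_q:R^{\otimes[q]}\to\Omega_R^q,\qquad a_0\otimes\cdots\otimes a_q\mapsto a_0\,da_1\cdots da_q.
\]
The map $\pi_0$ is the identity. For $q\geq1$ the kernel of $\pi_q$ is spanned by the images of the operators $1+\sigma$, where $\sigma$ is a transposition of $\{1,\ldots,q\}$, and by the Leibniz relations
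\[
(a_0\otimes a_1a_2-a_0a_1\otimes a_2-a_0a_2\otimes a_1)\otimes a_3\otimes\cdots\otimes a_{q+1}.
\]
It is thus a sum of images of linear combinations of maps of finite sets, and these combinations do not depend on $R$.

Let $J=[q_1]\sqcup\cdots\sqcup[q_n]$. The kernel of $\pi_{q_1}\otimes\cdots\otimes\pi_{q_n}$ on $R^{\otimes J}$ is the sum of the images of the same operators, each acting on one block of $J$. By Lemma \ref{full}, both $\mu_J$ and its inverse preserve these kernels. Hence $\mu_J$ induces a bijection $\mu_\bq$.

The differential is induced by the map $[q]\to[q+1]$, $j\mapsto j+1$. The product is induced by the map $[q]\sqcup[q']\to[q+q']$ which identifies the two elements $0$ and concatenates the others. A permutation of the factors is induced by a permutation of the blocks. The required commutations therefore follow from the naturality of $\mu$.
\end{proof}

\subsection{The truncated bar construction}

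For an $A_\infty$-algebra $F$, for instance a differential graded algebra, let
\[
B_NF=\bigoplus_{r=1}^N(F[1])^{\otimes r},
\]
endowed with the bar differential and the deconcatenation coproduct. The union $BF$ of the $B_NF$ is a differential graded coalgebra without counit. An $A_\infty$-morphism $F\to F'$ is a morphism of differential graded coalgebras $BF\to BF'$.

The subspace $B_rF$ is the kernel of the iterated coproduct with $r+1$ outputs. Consequently a morphism of coalgebras $f:B_NF\to B_NF'$ preserves the filtration by the $B_r$, and it induces $f_1^{\otimes r}$ on the $r$-th graded piece, where $f_1$ is its restriction to $B_1F$. In particular $f$ is invertible as soon as $f_1$ is.

We use Kadeishvili's theorem in the following form (cf.\ \cite[Chapter 1]{LH}). The spaces $H_R$ and $H_S$ carry $A_\infty$-structures with zero differential, and there are $A_\infty$-morphisms
\[
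i:H_R\to\Omega_R,\qquad p:\Omega_S\to H_S
\]
whose linear parts $i_1$ and $p_1$ induce the identity on cohomology.

\begin{lem}\label{bar}
If $R^\natural\simeq S^\natural$, then for every $N\geq2$ the differential graded coalgebras $B_NH_R\otimes\kb$ and $B_NH_S\otimes\kb$ are isomorphic.
\end{lem}

\begin{proof}
Let $F$ be one of the four $A_\infty$-algebras $H_R$, $\Omega_R$, $\Omega_S$, $H_S$. We define a structure $T(F)$ as follows. Its sorts are the pairs $(r,a)$, where $r\in\{1,N\}$ and $a$ ranges over a finite interval containing all the degrees which occur. The space of sort $(r,a)$ is the component of degree $a$ of $B_rF$. The symbols are the homogeneous components of the inclusion $B_1F\to B_NF$, of the differential of $B_NF$ and of its coproduct. The $A_\infty$-morphisms $i$ and $p$ induce morphisms of these structures.

A tensor product of $n$ spaces of $T(\Omega_R)$ is a direct sum, indexed by sequences $(\bq_1,\ldots,\bq_n)$ of non-empty words, of the spaces $(\Omega_R)_{\bq_1\cdots\bq_n}$. On such a summand we apply the map $\mu_{\bq_1\cdots\bq_n}$ of Lemma \ref{forms}. We claim that this defines a mean morphism $T(\mu):T(\Omega_R)\to T(\Omega_S)$. Indeed, a permutation of the $n$ factors permutes blocks of forms. The inclusion and the coproduct only regroup the forms, without changing the concatenated word. The bar differential is a signed sum of differentials of one form and of products of two forms. All the signs depend only on the degrees of the individual forms, which are preserved by the maps $\mu_\bq$. The claim thus follows from Lemma \ref{forms}.

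Consider the mean morphism
\[
\nu=p\circ T(\mu)\circ i:T(H_R)\longrightarrow T(H_S).
\]
On the words of length $n$ in the sorts $(1,a)$, its components are those of
\begin{equation}\label{compress}
p_1^{\otimes n}\circ\Big(\bigoplus_{\bq}\mu_\bq\Big)\circ i_1^{\otimes n}:H_R^{\otimes n}\longrightarrow H_S^{\otimes n}.
\end{equation}
By Lemma \ref{forms}, the middle map is an isomorphism of complexes $\Omega_R^{\otimes n}\to\Omega_S^{\otimes n}$. The two other maps are quasi-isomorphisms by the K\"unneth formula. Hence \eqref{compress} is bijective. It preserves the degree of each factor, so each of its components is bijective. Taking $n=1$, we see also that $H_R$ and $H_S$ have the same dimension in each degree.

The structures $T(H_R)$ and $T(H_S)$ are finite dimensional. We apply Proposition \ref{key}, with $\Sigma_0$ the set of sorts $(1,a)$ whose space is non-zero. We obtain a morphism of differential graded coalgebras $f:B_NH_R\otimes\kb\to B_NH_S\otimes\kb$ such that $f_1$ is surjective. Then $f_1$ is bijective, and $f$ is an isomorphism.
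\end{proof}

\subsection{Proof of Theorem \ref{homotopy}}

For each $N$, the isomorphisms in Lemma \ref{bar} form a non-empty torsor under the affine algebraic group of automorphisms of $B_NH_R\otimes\kb$. Restriction from $B_{N+1}$ to $B_N$ makes these torsors into an inverse system. By Lemma \ref{ML} there is a compatible sequence, that is, an $A_\infty$-isomorphism $H_R\otimes\kb\to H_S\otimes\kb$.

Two differential graded algebras with isomorphic minimal $A_\infty$-models are connected by a zigzag of quasi-isomorphisms of associative algebras, and the zigzag can be chosen unital when the algebras are unital \cite[Chapters 1 and 3]{LH}. Finally, by \cite[Theorem A]{CPRW}, two commutative differential graded algebras over a field of characteristic zero which are quasi-isomorphic as associative algebras are quasi-isomorphic as commutative algebras.\qed

\section{Comparison with the cyclic topos}\label{sectcyc}

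The restriction $R^\natural|_\Lambda$ is, through the self-duality of $\Lambda$, the usual cyclic module of $R$. We show that Theorem \ref{proj} has no analogue for it. For an automorphism $\sigma$ of the field $\C$, let $R^\sigma$ be the algebra obtained from a $\C$-algebra $R$ by extension of scalars along $\sigma$.

\begin{prop}\label{cyc}
Let $R$ be a standard graded $\C$-algebra and $\sigma\in{\rm Aut}(\C/\bar\Q)$. Then $R^\natural|_\Lambda$ and $(R^\sigma)^\natural|_\Lambda$ are isomorphic as sheaves of complex vector spaces.
\end{prop}

\begin{proof}
Let $C_n=R\otimes(R/\C)^{\otimes n}$. It is endowed with the Hochschild boundary $b$ and with the operator $d(a_0\otimes\cdots\otimes a_n)=1\otimes a_0\otimes\cdots\otimes a_n$. By the theorem of Dwyer and Kan \cite{DK}, a cyclic module is determined up to isomorphism by its normalization $(C,b,d)$. This normalization is the direct sum of its components for the grading of $R$, and each component is finite dimensional. It is enough to prove that each component is defined over $\bar\Q$, since it is then isomorphic to its conjugate by $\sigma$.

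We use the following facts from \cite{CQ}. The operator $\kappa=1-(bd+db)$ commutes with $b$ and $d$, and in each degree it has finite order on $\im b$ and on $\im d$. The operator $B$, given on $C_n$ by $\sum_{j=0}^n\kappa^jd$, satisfies $B^2=bB+Bb=0$. We decompose the given component into the generalized eigenspaces $M_\zeta$ of $\kappa$.

For $\zeta\neq1$, the operator $bd+db$ is invertible on $M_\zeta$, so that $M_\zeta=bM_\zeta\oplus dM_\zeta$. Hence $\kappa$ acts by the scalar $\zeta$, which is a root of unity if $M_\zeta\neq0$. A homogeneous basis $(x_j)$ of $bM_\zeta$ gives the basis $(x_j,dx_j)$ of $M_\zeta$, in which $bx_j=0$ and $b\,dx_j=(1-\zeta)x_j$. Thus $M_\zeta$ is defined over $\bar\Q$.

On $M_1$ one has $\kappa d=d$, so that $B=(n+1)d$ in degree $n$. Thus $M_1$ amounts to a graded module over the exterior algebra on two generators $b$ and $B$ of degrees $-1$ and $1$. This algebra is self-injective, so $M_1$ is the direct sum of a free module and a module $M'$ on which $bB=0$. The module $M'$ is determined by the two maps induced by $b$ and $B$ from $M'/(bM'+BM')$ to $bM'+BM'$. The source in degree $n$ is joined only to the targets in degrees $n-1$ and $n+1$. These maps therefore form a representation of a disjoint union of quivers of type $A$. By Gabriel's theorem such a representation is a direct sum of interval representations, which are defined over $\Q$.
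\end{proof}

\begin{cor}
For $t\in\C\setminus\{0,1\}$ let $R_t=\C[x,y,z]/(y^2z-x(x-z)(x-tz))$. The cyclic sheaves $R_t^\natural|_\Lambda$, for $t$ transcendental, are all isomorphic. The epicyclic sheaves $R_t^\natural$ and $R_{t'}^\natural$ are isomorphic if and only if the two cubics have the same $j$-invariant.
\end{cor}

\begin{proof}
The group ${\rm Aut}(\C/\bar\Q)$ acts transitively on the transcendental numbers, so the first statement follows from Proposition \ref{cyc}. The second follows from Theorem \ref{proj}, since smooth plane cubics are projectively equivalent exactly when their $j$-invariants agree.
\end{proof}

\appendix

\section{Passing to the limit}

\begin{lem}\label{ML}
Let $(G_N)$ be an inverse sequence of groups and let $(T_N)$ be a compatible inverse sequence of non-empty $G_N$-torsors. Then $\varprojlim T_N\neq\emptyset$ in each of the following cases.

$(i)$ The $G_N$ are the groups of $\kb$-points of an inverse sequence of affine algebraic groups.

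$(ii)$ The $G_N$ are the groups of units of an inverse sequence of finite dimensional associative algebras.
\end{lem}

\begin{proof}
Fix $N$. We first check that the images of $G_{N'}$ in $G_N$ stabilize as $N'\to\infty$. In case $(i)$ they form a decreasing sequence of Zariski closed subsets. In case $(ii)$, units lift along surjections of finite dimensional algebras, so these images are the groups of units of a decreasing sequence of subalgebras.

The image of $T_{N'}$ in $T_N$ is a single orbit of the image of $G_{N'}$. These orbits decrease with $N'$, so they also stabilize. The stable images form an inverse sequence of non-empty sets with surjective transition maps, and its limit is not empty.
\end{proof}

\begin{lem}\label{ND}
Let $M$ and $M'$ be functors from $\fin$ to finite dimensional $k$-vector spaces. If $M\otimes\kb\simeq M'\otimes\kb$, then $M\simeq M'$.
\end{lem}

\begin{proof}
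The restrictions of $M$ and $M'$ to the sets $\{1,\ldots,n\}$, $1\leq n\leq N$, are finite dimensional modules over a finite dimensional algebra. By the Noether--Deuring theorem, two such modules which become isomorphic after a field extension are isomorphic. The set $T_N$ of isomorphisms between the two restrictions is therefore a non-empty torsor under the units of the endomorphism algebra of the first one. Lemma \ref{ML} $(ii)$ gives a compatible sequence, which is an isomorphism $M\to M'$.
\end{proof}

\end{document}
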